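# On the elastic moduli of planar polycrystals and stars of optimal laminates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we find all pairs of bulk and shear moduli that an isotropic planar polycrystal can have, whatever the anisotropy of the constituent crystal. These pairs were known to lie in a rectangle, and to fill it when the crystal is orthotropic. For a crystal without symmetry, the attainability of the two corners of greatest bulk modulus had been left open. We prove that both corners, and hence the whole rectangle, are attained by hierarchical laminates. The construction resembles the star twins of the theory of martensite. As a consequence, we obtain the greatest Young's modulus and the greatest Poisson's ratio of such polycrystals.

## 1 Introduction

A polycrystal is an aggregate of grains of one crystal, which differ only in their orientation. Its effective elastic moduli depend on the arrangement of the grains, and a classical problem is to find all the values they can take. The estimates of Voigt and Reuss, shown to be bounds by Hill [4], are in general not sharp.

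In two dimensions much is known. If the crystal has square symmetry, all isotropic polycrystals have the same moduli [6]. For an orthotropic crystal, Avellaneda, Cherkaev, Gibiansky, Milton and Rudelson [1] confined the pair (bulk modulus, shear modulus) to a rectangle, and realised all of its points. Milton [8] extended the bounds to arbitrary crystals, and proved that the two corners of least bulk modulus are attained. For the other two corners he gave algorithms based on self-similar laminates. He found numerical evidence that the algorithm always succeeds at the corner of greatest shear modulus, and left the corner of least shear modulus undecided. To our knowledge, neither case has been settled since. The difficulty is that the crystal may be rotated but not reflected, so it cannot be made orthotropic by layering it with its mirror image.

The aim of this paper is to settle both cases. Our construction has an analogue in martensitic transformations. Under the cofactor conditions, a twinned laminate is compatible with the parent phase at every volume fraction [2]. Della Porta [3] observed that this free parameter can be put to use: for suitable lattice parameters, there is a volume fraction at which several rotated copies of the laminate become compatible at once. He called these configurations *star twins*. Our proof has two similar steps, with the optimality conditions for two bounds in place of compatibility with the parent phase.

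In Section 2 we recall the bounds and compute the stresses that make them equalities. In Section 3 we attach to each pair of optimal stresses a point $\zeta$ of the unit disc. We then exhibit explicit families of laminates along which both optimality conditions hold at every volume fraction.

In Section 4 we consider the case of real $\zeta$. Three rotated copies of the pair are then compatible with one isotropic pair, and the corner is attained. This is essentially the orthotropic case of [1].

Section 5 contains the main new step. We prove that, for every non-real $\zeta$, one of our families starts from the crystal and then makes a loop around the origin of the disc. The loop crosses the real axis, and so it contains a star. The use of a family which returns to a rotated copy of itself follows the strategy of [8] (see also [9]). What was missing is a proof that a suitable family always exists, and that the resulting laminate carries the optimal fields.

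In Section 6 we deduce that the set of possible moduli is the full rectangle (Theorem 6.1). As in [1, 8], a tensor counts as attained when it is a limit of effective tensors.

## 2 Planar elasticity and the translation bounds

This section fixes the notation and derives the bounds in the form needed later. We refer to [7] for general facts on effective tensors.

We allow complex stresses, and identify a symmetric $2\times2$ matrix with the column vector
$$
\sigma=(\sigma_{11}-\sigma_{22}+2i\sigma_{12},\ \ \sigma_{11}+\sigma_{22},\ \ \sigma_{11}-\sigma_{22}-2i\sigma_{12})\in\mathbb C^3 .
$$
Strains are written in the dual coordinates, so that $\sum\bar\sigma_{lm}\epsilon_{lm}=\sigma^*\epsilon$. The standard basis of $\mathbb C^3$ is $e_1,e_2,e_3$. Real matrices correspond to the vectors fixed by the conjugation $\sigma\mapsto(\bar\sigma_3,\bar\sigma_2,\bar\sigma_1)$, and we call these vectors *physical*.

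A compliance tensor is a positive definite Hermitian matrix commuting with this conjugation, that is
$$
S=\begin{pmatrix}s&\beta&\gamma\\ \bar\beta&k&\beta\\ \bar\gamma&\bar\beta&s\end{pmatrix},\qquad s,k>0,\quad \beta,\gamma\in\mathbb C. \tag{2.1}
$$
A rotation by the angle $\theta$ acts on vectors by $D_\omega=\operatorname{diag}(\omega,1,\bar\omega)$, where $\omega=e^{2i\theta}$, and it takes $S$ to $D_\omega SD_\omega^*$. The crystal is orthotropic when $\beta^2\bar\gamma\in\mathbb R$. It is isotropic when $\beta=\gamma=0$, and its bulk and shear moduli are then
$$
\kappa=\frac1{4k},\qquad \mu=\frac1{8s}.
$$

Put $j=(1,1,1)$ and $j_\omega=D_\omega j$. If $t=(\cos\theta,\sin\theta)$, then $j_\omega$ represents $t\otimes t$. A periodic stress field is divergence free exactly when, at every non-zero wave vector orthogonal to $t$, its Fourier coefficient is a multiple of $j_\omega$. A periodic strain field is compatible exactly when that coefficient is orthogonal to $j_\omega$. We call such fields *admissible*.

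The effective tensor $S_*$ of a periodic medium $S(x)$ satisfies
$$
\sigma^*S_*\sigma=\min\langle\tilde\sigma^*S(x)\tilde\sigma\rangle,\qquad \epsilon^*S_*^{-1}\epsilon=\min\langle\tilde\epsilon^*S(x)^{-1}\tilde\epsilon\rangle, \tag{2.2}
$$
where the minima are taken over admissible fields with averages $\sigma$ and $\epsilon$. For the laminate of $S_1,S_2$ with volume fractions $f,1-f$ and direction $\omega$, this gives
$$
S_*=fS_1+(1-f)S_2-f(1-f)\,\frac{(S_1-S_2)\,j_\omega j_\omega^*\,(S_1-S_2)}{j_\omega^*\big((1-f)S_1+fS_2\big)j_\omega}. \tag{2.3}
$$

Let $G(S)$ be the closure of the set of effective tensors of periodic media in which $S(x)$ is a rotation of $S$ at almost every point. Let $L(S)$ be the closure of the set obtained from the rotations of $S$ by finitely many laminations. Both are compact, rotation invariant sets of positive definite matrices, and $L(S)\subset G(S)$. The set $L(S)$ is stable under lamination, so $L(S')\subset L(S)$ whenever $S'\in L(S)$.

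By (2.2), an inequality $(1-\varepsilon)S\le S'\le(1+\varepsilon)S$ passes to effective tensors with the same geometry. Hence $G(S)$ and $L(S)$ depend continuously on $S$ in the Hausdorff distance.

By a *translation* we mean a real diagonal matrix $T$ of trace zero. It commutes with $D_\omega$ and satisfies $j_\omega^*Tj_\omega=0$. Therefore $\sigma^*T\sigma$ is affine along $\mathbb Cj_\omega$. Moreover, for every admissible stress $\tilde\sigma$, the field $T\tilde\sigma$ is an admissible strain and
$$
\langle\tilde\sigma^*T\tilde\sigma\rangle=\langle\tilde\sigma\rangle^*T\langle\tilde\sigma\rangle. \tag{2.4}
$$

The translation $T_0=\operatorname{diag}(-\frac12,1,-\frac12)$ has one positive eigenvalue. Thus $\det(S-tT_0)$ has exactly one positive root $t=k_0$. This root is simple and continuous in $S$, and $S\ge k_0T_0$.

For the shear modulus we set
$$
\Pi(x)=x(2s+k-x)-|\beta|^2-|\gamma|^2,\qquad \Xi(x)=2|x\beta-\bar\beta\gamma|,\qquad x\in\mathbb R.
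$$
We call $S$ *generic* if $\beta^2\bar\gamma\notin\mathbb R$ and $|\beta|\ne|\gamma|$. Generic crystals are dense.

**Lemma 2.1.** *All roots of the quartic $\Pi^2-\Xi^2$ are real. The two smallest, $x_1\le x_2$, counted with multiplicity, lie in $[0,s)$ and are continuous in $S$.*

*If $S$ is generic, then for $n=1,2$ there are a translation $T_n$ with first entry $s-x_n$, and a vector $v$, such that*
$$
Sv=T_nv,\qquad |v_1|>|v_2|=|v_3|>0 .
$$
*Furthermore, $S\ge T_2$. The matrix $T_1$ is invertible, has exactly one negative eigenvalue, and satisfies $S^{-1}\ge T_1^{-1}$.*

*Proof.* The Schur complement of the first entry of $S$ is positive definite, so its trace exceeds twice the modulus of its off-diagonal entry. This says that $\Pi(s)>\Xi(s)$.

Let $S$ be generic. Then $\Xi>0$ on $\mathbb R$, and $\Pi(0)+\Xi(0)=-(|\beta|-|\gamma|)^2<0$. Also $\Pi+\Xi\to-\infty$ as $x\to\infty$. Hence there are
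$$
0<x_1<x_2<s<x_3<x_4
$$
with $\Pi=-\Xi$ at $x_1,x_4$ and $\Pi=\Xi$ at $x_2,x_3$. These are all the roots. The first assertion follows for every $S$ by density, because $s$ is never a root.

For $x=x_n$, define $T_n=\operatorname{diag}(s-x,\tau_2,\tau_3)$ by
$$
x(k-\tau_2)-|\beta|^2=x(s-\tau_3)-|\gamma|^2=\tfrac12\Pi(x).
$$
Adding the two equations shows that $\operatorname{tr}T_n=0$. The first entry of $S-T_n$ is $x>0$, and its Schur complement is
$$
\frac1x\begin{pmatrix}\Pi(x)/2&x\beta-\bar\beta\gamma\\ x\bar\beta-\beta\bar\gamma&\Pi(x)/2\end{pmatrix}.
$$
The eigenvalues of this matrix are $(\Pi\pm\Xi)/2x$, and one of them is zero. The two components of each eigenvector have the same modulus. This gives a null vector $v$ of $S-T_n$ with $|v_2|=|v_3|>0$, and
$$
0<v^*Sv=v^*T_nv=(s-x)(|v_1|^2-|v_2|^2).
$$

For $n=2$ the other eigenvalue is positive, so $S\ge T_2$. For $n=1$ it is negative, so $S^{-1/2}T_1S^{-1/2}$ has eigenvalues $\lambda<1$, $1$ and $\lambda'>1$. Since $T_1$ is non-zero and has trace zero, $\lambda<0$. The inverse of $S^{-1/2}T_1S^{-1/2}$ is therefore at most the identity, which is the last claim. ∎

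We can now write down the bounds of [1, 8].

**Proposition 2.1.** *The moduli $(\kappa,\mu)$ of every isotropic tensor in $G(S)$ lie in*
$$
\mathcal R(S)=\Big[\frac1{4k},\ \frac1{4k_0}\Big]\times\Big[\frac1{8(s-x_1)},\ \frac1{8(s-x_2)}\Big].
$$

*Proof.* Let $S$ be generic and $S_*\in G(S)$. By (2.2) and (2.4), we have $S_*\ge k_0T_0$ and $S_*\ge T_2$.

The form $\epsilon^*T_1^{-1}\epsilon$ has signature $(2,1)$, and it vanishes at $T_1j_\omega$. It is therefore non-negative on the subspace orthogonal to $T_1j_\omega$ with respect to the form, and this subspace is $j_\omega^\perp$. Parseval's identity and (2.2) give $S_*^{-1}\ge T_1^{-1}$. Testing (2.2) also with the constant stress $e_2$, we obtain
$$
k_0\le(S_*)_{22}\le k,\qquad (S_*)_{11}\ge s-x_2,\qquad (S_*^{-1})_{11}\ge(s-x_1)^{-1}.
$$
These inequalities extend to every $S$ by continuity. For isotropic $S_*$ they are the claim. ∎

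The following known result is needed only in Section 6.

**Theorem 2.1** (Milton [8]). *For every $S$, the set $L(S)$ contains two isotropic tensors with the following properties. Among all isotropic tensors in $G(S)$, both have the least bulk modulus, one has the least shear modulus, and the other has the greatest shear modulus.*

## 3 Laminates which are optimal at every volume fraction

From here until the proof of Theorem 5.1, we fix a generic $S$ and $n\in\{1,2\}$, and write
$$
A=k_0T_0,\qquad B=T_n,\qquad b=s-x_n>0 .
$$
The corner to be reached is $\operatorname{diag}(b,k_0,b)$. By (2.1), it is the only compliance tensor $S'$ with $S'e_2=Ae_2$ and $S'e_1=Be_1$.

We measure the failure of an identity $S'\sigma=T\sigma$ by the constitutive error of Prager and Synge [11]:
$$
d_T(S',\sigma)=\big|S'^{-1/2}(S'-T)\sigma\big|^2=\sigma^*S'\sigma+(T\sigma)^*S'^{-1}T\sigma-2\sigma^*T\sigma .
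$$

**Lemma 3.1.** *Let $T$ be a translation, let $\sigma'-\sigma''\in\mathbb Cj_\omega$, and let $S_*$ be the laminate (2.3). Then*
$$
d_T\big(S_*,f\sigma'+(1-f)\sigma''\big)\le f\,d_T(S_1,\sigma')+(1-f)\,d_T(S_2,\sigma'').
$$

*Proof.* The field $\tilde\sigma$ equal to $\sigma'$ and $\sigma''$ in the two layers is an admissible stress, and $T\tilde\sigma$ is an admissible strain. Add the two inequalities given by (2.2), and subtract twice (2.4). ∎

We call a pair $(w,v)\in\mathbb C^3\times\mathbb C^3$ *positive* if $w^*Aw>0$ and $v^*Bv>0$. For a positive pair we define
$$
\Psi(w,v)=\min_{S'\in L(S)}\ \max\Big\{\frac{d_A(S',w)}{w^*Aw},\ \frac{d_B(S',v)}{v^*Bv}\Big\}.
$$
The minimum exists by compactness. A positive pair is *attained* if $\Psi(w,v)=0$, that is, if a single $S'\in L(S)$ satisfies both $S'w=Aw$ and $S'v=Bv$. Our goal is to show that $(e_2,e_1)$ is attained.

The pairs $(aD_\omega w,\,a'D_\omega v)$, with $a,a'\in\mathbb C\setminus\{0\}$, are said to be *equivalent* to $(w,v)$. Equivalence preserves positivity and the value of $\Psi$. A *line* is a family of pairs
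$$
X(t)=(w+taj,\ v+ta'j),\qquad t\in\mathbb R,
$$
with fixed $a,a'\in\mathbb C$.

**Lemma 3.2.** *Let $X$ be a line, and let $t_1=ft_2+(1-f)t_0$ with $0\le f<1$. Suppose that $X(t_0)$ is attained and $X(t_2)$ is positive. Then $X(t_1)$ is positive, and*
$$
\Psi(X(t_1))\le q\,\Psi(X(t_2))\qquad\text{for some }q<1 .
$$
*If in addition $X(t_1)$ and $X(t_2)$ are equivalent, then $X(t)$ is attained for every $t$ between $t_0$ and $t_2$.*

*Proof.* Let $W(t)$ denote either $w(t)^*Aw(t)$ or $v(t)^*Bv(t)$. This function is affine, so
$$
W(t_1)=fW(t_2)+(1-f)W(t_0)>fW(t_2)\ge0 .
$$
Laminate a minimiser for $X(t_2)$, in fraction $f$, with a minimiser for $X(t_0)$, using the direction $\omega=1$. By Lemma 3.1, each of the two errors at $t_1$ is at most $fW(t_2)\Psi(X(t_2))$. The inequality follows, with $q$ the larger of the two ratios $fW(t_2)/W(t_1)$.

If $X(t_1)$ and $X(t_2)$ are equivalent, the inequality forces $\Psi(X(t_2))=0$. Applying it again at each intermediate point proves the last claim. ∎

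We next describe the pair carried by the crystal itself. Let $v$ be as in Lemma 2.1, and let $w$ span the kernel of $S-A$. This kernel is one-dimensional and invariant under conjugation, so we may take $w$ physical. The pair $(w,v)$ is positive, and it is attained by $S$. We have
$$
0<w^*Aw=k_0(w_2^2-|w_1|^2),
$$
and $w_1\neq0$ because $\beta\ne0$.

The matrix $B-A$ has trace zero and a positive first entry. It is thus a positive multiple of $\operatorname{diag}(1,-1-g,g)$ for some $g\in\mathbb R$. From $w^*Bv=w^*Sv=w^*Av$ we get
$$
\bar w_1v_1-(1+g)w_2v_2+g\,w_1v_3=0. \tag{3.1}
$$
If $g=-1$, this would give $|v_1|=|v_3|$, contrary to Lemma 2.1. Hence $g\ne-1$. Nothing else about $g$ will be used, and this is why the two corners can be treated together.

**Definition 3.1.** A *state* is a pair $(w,v)$ such that $w$ is physical, $0<|w_1|<|w_2|$, $|v_2|=|v_3|>0$, and (3.1) holds. Its *invariant* is
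$$
\zeta=\frac{w_1v_3}{w_2v_2},\qquad 0<|\zeta|<1 .
$$

Rotating by $\omega=v_3/v_2$ and rescaling, we see that a state with invariant $\zeta$ is equivalent to
$$
w=(\zeta,1,\bar\zeta),\qquad v=\Big(\frac{1+g-g\zeta}{\bar\zeta},\,1,\,1\Big). \tag{3.2}
$$
In particular, states with the same invariant are equivalent. For a state, $v^*Bv=b(|v_1|^2-|v_2|^2)$, so a state is positive exactly when
$$
|1+g-g\zeta|>|\zeta|. \tag{3.3}
$$

The next lemma plays the role of the cofactor conditions. It provides lines along which the conditions defining a state hold identically.

**Lemma 3.3.** *For $c>0$, put $z=(1+g)c+i(1-g)$, which is non-zero. Define $\ell_0,\ell_1\in\mathbb R$ and $\xi\in\mathbb C$ by*
$$
\ell_1-i\ell_0=\frac{(1+g)c+i(1+3g)}{z},\qquad \xi=\ell_1z-(1+2g)i, \tag{3.4}
$$
*and let $\ell(t)=\ell_1t+\ell_0$. Consider the line $X_c(t)=(w(t),v(t))$ given by*
$$
w(t)=(t+i,\ t+c,\ t-i),\qquad v(t)=\big(\ell(t)+\xi,\ \ell(t)-i,\ \ell(t)+i\big).
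$$
*Whenever $\sqrt{1+t^2}<t+c$, the pair $X_c(t)$ is a state, with invariant*
$$
\zeta_c(t)=\frac{\sqrt{1+t^2}}{t+c}\,e^{i\Theta_c(t)},\qquad \Theta_c(t)=\operatorname{arccot}t+2\operatorname{arccot}\ell(t).
$$
*Here $\operatorname{arccot}$ takes values in $(0,\pi)$.*

*Proof.* Only (3.1) needs checking. The terms containing $t\,\ell(t)$ cancel, and the left-hand side of (3.1) equals
$$
t\big[\xi+(1+2g)i\big]-\ell(t)z-i\xi+i(1+g)c-g .
$$
By the definition of $\xi$, this is
$$
-(\ell_0+i\ell_1)z+i(1+g)c-(1+3g),
$$
which vanishes by (3.4). The formula for the invariant follows from $\arg(y+i)=\operatorname{arccot}y$ for real $y$. ∎

## 4 Stars

In this section we single out the states whose rotated copies are all compatible with one isotropic pair.

**Definition 4.1.** A *star* is a positive state whose invariant is real.

**Proposition 4.1.** *If a star is attained, then $(e_2,e_1)$ is attained.*

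The proof is a version of the differential scheme [10], in which small amounts of three rotated copies are added in turn.

*Proof.* By (3.2), we may write the star as $w=(\zeta,1,\zeta)$, $v=(u,1,1)$, with $|\zeta|<1<|u|$. Let $\hat S\in L(S)$ attain it. For $m=1,2,3$, put $\omega_m=e^{2\pi im/3}$ and $\hat S_m=D_{\omega_m}\hat SD_{\omega_m}^*$. Then $\hat S_m$ attains the pair formed by
$$
D_{\omega_m}w=(1-\zeta)e_2+\zeta j_{\omega_m},\qquad \bar\omega_mD_{\omega_m}v=(u-1)e_1+\bar\omega_mj_{\omega_m}. \tag{4.1}
$$
Note that
$$
\sum_mj_{\omega_m}=3e_2,\qquad \sum_m\bar\omega_mj_{\omega_m}=3e_1. \tag{4.2}
$$

Let $\Psi_0=\Psi(e_2,e_1)$, and let $S^0\in L(S)$ be a minimiser. For small $\varepsilon>0$, define $S^m$ as the laminate of $\hat S_m$, in fraction $\varepsilon$, with $S^{m-1}$, in the direction $\omega_m$.

We treat the two fields together. For the first, let $T=A$ and $q_0=(1-\zeta)e_2$. For the second, let $T=B$ and $q_0=(u-1)e_1$. Let $p_m$ be the corresponding vector in (4.1), and write $W(\sigma)=\sigma^*T\sigma$. The number $W(p_m)$ is positive and does not depend on $m$.

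Define $q_m=q_{m-1}+\varepsilon(p_m-q_0)$. This is the average of $q_{m-1}$, with weight $1-\varepsilon$, and of
$$
q_{m-1}+p_m-q_0=p_m+O(\varepsilon),
$$
with weight $\varepsilon$. The two vectors differ by a multiple of $j_{\omega_m}$, and $(\hat S_m-T)p_m=0$. Applying Lemma 3.1 three times, and using that $W$ is affine along each $j_{\omega_m}$, we find
$$
\begin{aligned}
d_T(S^3,q_3)&\le(1-\varepsilon)^3\,\Psi_0\,W(q_0)+O(\varepsilon^3),\\
W(q_3)&=(1-\varepsilon)^3\,W(q_0)+3\varepsilon W(p_1)+O(\varepsilon^2).
\end{aligned}
$$
By (4.2), $q_3$ is a non-zero multiple of $q_0$ for both fields. The final pair is therefore equivalent to $(e_2,e_1)$, and
$$
\Psi_0\le(1-\delta\varepsilon)\Psi_0+O(\varepsilon^3)
$$
for some $\delta>0$ independent of $\varepsilon$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\Psi_0=0$. ∎

## 5 Stars for crystals without symmetry

Star twins exist in martensite only for special lattice parameters. Here we show that, in our problem, a star can always be reached. The key fact is the following.

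**Lemma 5.1.** *Let $\zeta_0\notin\mathbb R$ with $|\zeta_0|<1$. There are a line $X$ and numbers $t_0,t_1,t_2$, where $t_1\ne t_2$ and $t_1$ lies between $t_0$ and $t_2$ (possibly $t_1=t_0$), such that:*

1. *for every $t$ between $t_0$ and $t_2$, the pair $X(t)$ is a state, whose invariant we denote by $\zeta(t)$;*
2. *$\zeta(t_0)=\zeta_0$ and $\zeta(t_1)=\zeta(t_2)$;*
3. *a continuous argument of $\zeta(t)$ changes by $\pm2\pi$ from $t_1$ to $t_2$.*

*Proof.* Write $\zeta_0=\rho e^{i\psi}$. Conjugating every component of $w$ and $v$ takes lines to lines and states to states, and it conjugates the invariant. We may therefore assume that $0<\psi<\pi$, and we look for $X$ among the lines $X_c$.

For $0<r<1$, consider the equation
$$
\frac{\sqrt{1+t^2}}{r}-t=c,
$$
whose solutions satisfy $|\zeta_c(t)|=r$. Its left-hand side is strictly convex in $t$, tends to $+\infty$ at both ends, and has minimum $c_0(r)=\sqrt{1-r^2}/r$. For $c\ge c_0(r)$ there are thus two solutions $t_-(c,r)\le t_+(c,r)$. They are continuous in $(c,r)$, and they coincide when $c=c_0(r)$. Between them, $X_c(t)$ is a state by Lemma 3.3. Set
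$$
\Theta_\pm(c,r)=\Theta_c\big(t_\pm(c,r)\big),\qquad \Omega(c,r)=\Theta_-(c,r)-\Theta_+(c,r).
$$

*Step 1: choice of the line.* Take $r=\rho$ and let $c\to\infty$. Then $t_\pm\to\pm\infty$. Since $g\ne-1$, (3.4) gives $\ell_1\to1$ and $\ell_0\to0$, so $\ell(t_\pm)\to\pm\infty$. Hence
$$
\Theta_+(c,\rho)\to0,\qquad \Theta_-(c,\rho)\to3\pi .
$$
On the other hand, $\Omega(c_0(\rho),\rho)=0$. There is therefore a largest $c_1$ with $\Omega(c_1,\rho)=2\pi$, and $\Omega(c,\rho)\ge2\pi$ for all $c\ge c_1$.

Now consider the two continuous functions
$$
c\mapsto\Theta_+(c,\rho),\qquad c\mapsto\Theta_-(c,\rho)-2\pi,\qquad c\in[c_1,\infty).
$$
They agree at $c_1$, and they tend to $0$ and $\pi$ respectively as $c\to\infty$. The union of their ranges is connected, so it contains $(0,\pi)$, and in particular $\psi$. We have found $c$, and $t_0\in\{t_-(c,\rho),t_+(c,\rho)\}$, such that
$$
\zeta_c(t_0)=\zeta_0,\qquad \Omega(c,\rho)\ge2\pi .
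$$

*Step 2: choice of the loop.* Keep this $c$, and decrease $r$ from $\rho$ to $(1+c^2)^{-1/2}$, where $c=c_0(r)$. The interval $[t_-(c,r),t_+(c,r)]$ shrinks continuously to a point, and $\Omega(c,r)$ goes to zero. Thus $\Omega(c,r)=2\pi$ for some $r\le\rho$.

At the two ends of the corresponding interval, $\zeta_c$ has the same modulus, and its arguments differ by $2\pi$. Take as $t_1$ the end on the side of $t_0$, and as $t_2$ the other end. ∎

We can now prove that the two remaining corners are attained.

**Theorem 5.1.** *For every positive definite compliance tensor $S$ and $n=1,2$,*
$$
\operatorname{diag}(s-x_n,\ k_0,\ s-x_n)\in L(S).
$$

*Proof.* The set $L(S)$ and the numbers $x_n,k_0$ are continuous in $S$, so we may assume that $S$ is generic. By Proposition 4.1, it is enough to find an attained star.

The pair carried by the crystal is an attained state. Let $\zeta_0$ be its invariant. If $\zeta_0$ is real, we are done. Otherwise, take $X,t_0,t_1,t_2$ from Lemma 5.1. Then $X(t_0)$ is equivalent to the pair of the crystal, so it is attained. Also, $X(t_1)$ is equivalent to $X(t_2)$.

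Between $t_1$ and $t_2$, the invariant crosses both $(-1,0)$ and $(0,1)$. For real $\zeta$,
$$
(1+g-g\zeta)^2-\zeta^2=(1-\zeta)\big[(1+g)^2+(1-g^2)\zeta\big].
$$
Since $g\ne-1$, this is positive on the whole of at least one of the two intervals. By (3.3), $X(t_*)$ is a star for some $t_*$ between $t_1$ and $t_2$.

The function $v(t)^*Bv(t)$ is affine and positive at $t_*$, so it is positive at one of $t_1,t_2$. By equivalence, it is positive at both. Hence $X(t_2)$ is positive, and Lemma 3.2 shows that the star $X(t_*)$ is attained. ∎

**Remark 5.1.** When $t_1\neq t_0$, the material attaining $X(t_1)$ may be pictured as layers of the crystal alternating with layers of a rotated copy of that same material. This is the self-similar structure used in [8]. The factor $q<1$ in Lemma 3.2 ensures that whatever fills the innermost layers has no effect in the limit.

## 6 Which moduli can a planar polycrystal have?

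It remains to pass from the corners to the rectangle. We do so by mixing materials with one modulus in common, as in [1, 5].

**Theorem 6.1.** *Let $S$ be any positive definite planar compliance tensor. An isotropic tensor with moduli $(\kappa,\mu)$ belongs to $G(S)$ if and only if*
$$
\frac1{4k}\le\kappa\le\frac1{4k_0},\qquad \frac1{8(s-x_1)}\le\mu\le\frac1{8(s-x_2)} .
$$
*Every such tensor belongs to $L(S)$.*

*Proof.* Necessity is Proposition 2.1. We prove sufficiency in three steps.

*The corners.* Theorem 5.1 gives the two corners with $\kappa=1/(4k_0)$. In particular, both bounds on $\mu$ are sharp.

To see that the bound $\kappa\ge1/(4k)$ is sharp, rotate $S$ so that $\operatorname{Re}\beta=0$, and let $S'=D_{-1}SD_{-1}^*$. Then $j^*(S-S')e_2=0$. By (2.3), the laminate of $S$ and $S'$ with $f=\frac12$ and $\omega=1$ maps $e_2$ to $ke_2$. For this laminate the number $k_0$ equals $k$, so Theorem 5.1 yields an isotropic tensor in $L(S)$ with $\kappa=1/(4k)$.

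The two tensors of Theorem 2.1 are therefore the other two corners of $\mathcal R(S)$.

*The sides of constant bulk modulus.* Let $\operatorname{diag}(s',k',s')$ and $\operatorname{diag}(s'',k',s'')$ belong to $L(S)$. By (2.3), their laminates $S_f$ satisfy $S_fe_2=k'e_2$. Applying Theorem 5.1 to $S_f$, with $n=2$, gives an isotropic tensor in $L(S)$ whose middle entry is $k'$ and whose first entry is continuous in $f$. At $f=0$ and $f=1$ we recover the two given tensors, because $x_2=0$ for an isotropic crystal. Hence both sides of constant $\kappa$ lie in $L(S)$.

*The segments of constant shear modulus.* By (2.3), the laminates of $\operatorname{diag}(s',k',s')$ and $\operatorname{diag}(s',k'',s')$ have the form $\operatorname{diag}(s',k_f,s')$, with $k_f$ continuous in $f$. These segments join the two sides and fill the rectangle. ∎

**Remark 6.1.** The planar Young's modulus and Poisson's ratio are $E=4\kappa\mu/(\kappa+\mu)$ and $\nu=(\kappa-\mu)/(\kappa+\mu)$. Over the rectangle, they are greatest precisely at the two corners of Theorem 5.1. Their sharp upper bounds are therefore
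$$
E_{\max}=\frac1{2(s-x_2)+k_0},\qquad \nu_{\max}=\frac{2(s-x_1)-k_0}{2(s-x_1)+k_0}.
$$
For example, the crystal with $s=k=1$, $\beta=\frac12$, $\gamma=\frac i4$ is not orthotropic. It has $x_1\approx0.021$, $x_2\approx0.238$ and $k_0\approx0.601$, so that $E_{\max}\approx0.47$ and $\nu_{\max}\approx0.53$.

**Remark 6.2.** A reflection replaces $S$ by $\bar S$, and the diagonal translations used in Proposition 2.1 are the same for both. The bounds therefore remain valid when mirror-image grains are allowed. By Theorem 6.1, such grains produce no new isotropic moduli.
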